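# A short proof of the Ramsey theorem for expanded cliques in randomly perturbed hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aigner-Horev, Hefetz and Schacht used strong hypergraph regularity to bound the number of random triples that make a dense 3-uniform hypergraph Ramsey for the expanded clique of even order $t$. We give a short proof that quotes only Ramsey's theorem and Janson's inequality. For every even $t\ge6$ it improves their bound by a power of $n$, which disproves their conjecture that the bound is optimal. For $t=4$ their statement needs a correction: its constant must be replaced by a function tending to infinity. We prove the corrected statement too.

## 1. Introduction

All hypergraphs are 3-uniform. The *expanded clique* $F_k=\widetilde K^{(3)}_k$ is obtained from the graph $K_k$ by adding a new vertex to each edge. The $k$ original vertices are its *branch vertices*. Put
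$$e_k=e(F_k)=\binom k2,\qquad v_k=v(F_k)=k+\binom k2,\qquad \theta_k=2-\frac2{k+1}.$$
We write $G\to(F,F')$ if every red/blue colouring of the edges of $G$ has a red $F$ or a blue $F'$, and $G\to F$ when $F=F'$. For a set $\Omega$, let $\Omega_p$ be the random subset containing each element independently with probability $p$. Let $\mathbb H(n,p)=\binom{[n]}3_p$.

The usual densities are
$$m_3(F)=\max_{J\subseteq F}\frac{e(J)-1}{v(J)-3},\qquad m_3(F,F')=\max_{J\subseteq F}\frac{e(J)}{v(J)-3+1/m_3(F')}.$$
Here and below, $J$ ranges over subhypergraphs with at least one edge and no isolated vertices. As in [1], the first ratio is $1/3$ when $J$ is a single edge.

### Previous work

Ramsey properties of randomly perturbed graphs were studied by Krivelevich, Sudakov and Tetali [10], Das and Treglown [5], and Powierski [12]. For expanded cliques, the best result I know is the following.

**Theorem A** (Aigner-Horev, Hefetz and Schacht, as stated in [1, Theorem 1.1]). *Let $d>0$, let $t\ge4$ be even, and let $M=m_3(F_t,F_{t/2})$. There is $C>0$ such that, if $H_n$ is a hypergraph on $[n]$ with at least $dn^3$ edges and $p\ge Cn^{-1/M}$, then a.a.s. $H_n\cup\mathbb H(n,p)\to F_t$.*

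Their proof uses a new variant of the strong hypergraph regularity lemma, a tuple lemma for joint links, and three random Ramsey properties adapted from [5]. I know of no other proof. They conjecture [1, §6.2] that, for even $t\ge6$, the bound on $p$ is optimal up to a constant factor.

### What is new

**Theorem 1.** *Let $t\ge4$, $s=\lceil t/3\rceil$ and $d,\varepsilon>0$. Suppose that*
$$n^{v_t}p^{e_t}\ge n^{\theta_s+\varepsilon}.$$
*Then a.a.s. $R=\mathbb H(n,p)$ satisfies $H\cup R\to F_t$ simultaneously for all hypergraphs $H$ on $[n]$ with at least $dn^3$ edges.*

**Theorem 1 implies Theorem A for every even $t\ge6$.** Let $h=t/2\ge3$. Taking $J=F$ in both definitions gives
$$\frac1{m_3(F_h)}\le\frac{v_h-3}{e_h-1}=3-\theta_h,\qquad\text{and hence}\qquad M\ge\frac{e_t}{v_t-\theta_h}.$$
Since $s<h$, the number $\varepsilon=(\theta_h-\theta_s)/2$ is positive. If
$$p\ge n^{-1/M-\varepsilon/e_t},$$
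then $n^{v_t}p^{e_t}\ge n^{\theta_h-\varepsilon}=n^{\theta_s+\varepsilon}$, so Theorem 1 applies. Thus Theorem A holds with a polynomially smaller $p$, and the conjecture is false for every even $t\ge6$.

For $t=4$ we have $M=3/5$ (see Section 4), and the situation is as follows.

**Theorem 2.**

(a) *Let $d>0$. If $e(H_n)\ge dn^3$ and $pn^{5/3}\to\infty$, then a.a.s. $H_n\cup\mathbb H(n,p)\to F_4$.*

(b) *If $H_n$ is the balanced complete 3-partite hypergraph and $p=Cn^{-5/3}$ with $C$ fixed, then $H_n\cup\mathbb H(n,p)\not\to F_4$ with probability at least $e^{-C^6}-o(1)$.*

So Theorem A is false as stated for $t=4$, and (a) is the best possible replacement. (The proof in [1] uses $M\ge m_3(F_{t-1})$, which for $t=4$ reads $3/5\ge2/3$.) The abstract of [1] states the result in the form $p\gg n^{-1/M}$. Theorems 1 and 2 prove that form for all even $t\ge4$.

### The idea and its sources

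The proof in [1] builds $F_t$ from two copies of $F_{t/2}$. We build it from *three* copies of $F_{\lceil t/3\rceil}$, one in each class of a complete 3-partite hypergraph in the majority colour. This gains a fixed power of $n$. We can therefore afford dependent random choice, which was set aside in [1, §6.1] because it loses a small power of $n$.

Dependent random choice [7] was used in a similar way in Ramsey–Turán theory by Sudakov [14] and, for $F_6$, by Balogh and Lenz [2]. Das and Treglown [5] used it for perturbed graphs.

The only fact about the random hypergraph needed for Theorem 1 is the following. We prove it in Section 3.

**Proposition 3.** *Let $2\le s<t$ and $\varepsilon>0$, and let $m$ be sufficiently large. If $m^{v_t}p^{e_t}\ge m^{\theta_s+\varepsilon}$, then*
$$\mathbb P\big(\mathbb H(m,p)\not\to(F_t,F_s)\big)\le\exp(-m^{4/3}).$$

## 2. Proof of Theorem 1

We use the following standard form of dependent random choice.

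**Lemma 4.** *For $\alpha,\eta\in(0,1)$ and $k\ge1$ there is $\beta\in(0,1)$ such that the following holds for large $n$. Let $W$ be a nonempty finite set and let $E\subseteq[n]\times W$ have density at least $\alpha$. Then there is $U\subseteq[n]$ with $|U|\ge n^{1-\eta}$ such that, for every $k$-set $S\subseteq U$, the set*
$$N_E(S)=\{w\in W: S\times\{w\}\subseteq E\}$$
*has size at least $\beta|W|$.*

*Proof.* Let $\ell$ be the least integer with $\alpha^\ell\le n^{-\eta/2}$, and let $\beta=\alpha^{2k/\eta}$. Choose $w_1,\dots,w_\ell\in W$ uniformly and independently, and put
$$U_0=\{x\in[n]:(x,w_i)\in E\text{ for all }i\}.$$
By convexity, $\mathbb E|U_0|\ge\alpha^\ell n\ge\alpha n^{1-\eta/2}$. The expected number of $k$-sets $S\subseteq U_0$ with $|N_E(S)|<\beta|W|$ is at most $n^k\beta^\ell\le1$. Delete one vertex from each such set. The remaining set has expected size at least $\alpha n^{1-\eta/2}-1\ge n^{1-\eta}$. ∎

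*Proof of Theorem 1.* We may assume $d,\varepsilon<1$. Let $\eta=\varepsilon/(2v_t)$ and $m=\lceil n^{1-\eta}\rceil$. Then $m^{v_t}p^{e_t}\ge m^{\theta_s+\varepsilon/2}$. By Proposition 3, with probability at least $1-n^m\exp(-m^{4/3})=1-o(1)$,
$$R[U]\to(F_t,F_s)\quad\text{for every }U\subseteq[n]\text{ with }|U|\ge n^{1-\eta}.\tag{1}$$

Fix such an $R$, any $H$ with at least $dn^3$ edges, and a colouring of $H\cup R$. Name the colours so that at least half of the edges of $H$ are blue, and suppose there is no red $F_t$. Call a vertex set *good* if it consists of the vertices of a blue $F_s$ together with $s^2$ further *spare* vertices. By (1), every set of at least $n^{1-\eta}$ vertices contains a good set.

Let $E\subseteq[n]\times[n]^2$ be the set of ordered blue triples, which has density at least $d$. We choose three good sets, using Lemma 4 with $k=v_s+s^2$.

1. Apply the lemma to $E$ and take a good set $S_1$ inside the resulting $U$. Then $E'=N_E(S_1)\subseteq[n]\times[n]$ has density at least a constant $\beta>0$.
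2. Apply the lemma to $E'$ and take a good set $S_2$ inside the new $U$. Then $|N_{E'}(S_2)|\ge\beta'n$ for a constant $\beta'>0$.
3. Since $\beta'n\ge n^{1-\eta}$, there is a good set $S_3\subseteq N_{E'}(S_2)$.

Every element of $S_1\times S_2\times S_3$ is a blue edge. In particular, the three sets are pairwise disjoint.

For any two of these sets, there are $s^2$ pairs consisting of one branch vertex from each. Extend these pairs to blue edges using distinct spare vertices of the third set. Together with the three blue copies of $F_s$, this gives a blue $F_{3s}\supseteq F_t$. ∎

## 3. Proof of Proposition 3

We follow the container approach to random Ramsey theorems of Nenadov and Steger [11] and Gugelmann et al. [8]. The spare factor $m^\varepsilon$ lets us finish with a plain union bound.

### Janson's inequality

Janson's inequality [9, Theorem 2.18] says that $\Omega_q$ contains no member of a family $\mathcal A$ with probability at most $\exp(-\mu^2/\bar\Delta)$. Here $\mu=\sum_{A\in\mathcal A}q^{|A|}$, and $\bar\Delta$ is the sum of $q^{|A\cup B|}$ over ordered intersecting pairs $A,B\in\mathcal A$, including $A=B$.

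Let $F$ be a fixed hypergraph without isolated vertices, and let $\mathcal A$ consist of at least $\gamma m^{v(F)}$ copies of $F$ on $[m]$. Then $\mu\ge\gamma m^{v(F)}q^{e(F)}$. Grouping pairs of copies by their common edges gives
$$\bar\Delta=O\Big(\sum_{J\subseteq F}m^{2v(F)-v(J)}q^{2e(F)-e(J)}\Big).$$
So, for some $c=c(F,\gamma)>0$,
$$\mathbb P\big(\mathbb H(m,q)\text{ contains no member of }\mathcal A\big)\le\exp\Big(-c\min_{J\subseteq F}m^{v(J)}q^{e(J)}\Big).\tag{2}$$

Suppose now that $F=F_k$ and $m^{v_k}q^{e_k}\le m^{\theta_k}$, or equivalently $mq\le m^{-2/(k+1)}$. Then the minimum in (2) is attained at $J=F_k$. Indeed, let $J$ have $j$ edges and $i\ge2$ branch vertices. Then $v(J)=i+j$ and
$$e_k-j\ge\binom k2-\binom i2\ge\frac{(k-i)(k+1)}2,\qquad\text{so}\qquad\frac{m^{v_k}q^{e_k}}{m^{v(J)}q^{j}}=m^{k-i}(mq)^{e_k-j}\le1.$$
Consequently, if a hypergraph $G$ on $[m]$ contains at least $\gamma m^{v_k}$ copies of $F_k$, then
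$$\mathbb P(G_q\text{ is }F_k\text{-free})\le\exp(-c\,m^{v_k}q^{e_k})\qquad\text{whenever }m^{v_k}q^{e_k}\le m^{\theta_k}.\tag{3}$$

### Containers

Hypergraph containers were introduced in [3, 13]. The next lemma is essentially a weak form of Theorem B of Campos and Samotij [4]. The proof is inspired by theirs, but uses a largest independent subset of a random set in place of the hard-core model. I have not seen this variant elsewhere.

**Lemma 5.** *Let $\mathcal I$ be a family of subsets of an $N$-element set $\Omega$ that is closed under taking subsets. Let $0<\rho\le1/4$ and $\delta>0$. There is a family $\mathcal C$ of at most $(N+1)^{4\rho N/\delta}$ subsets of $\Omega$ such that*

(i) *every $I\in\mathcal I$ is contained in some $C\in\mathcal C$;*

(ii) *$\mathbb P(C_\rho\in\mathcal I)\ge4^{-\delta\rho N}$ for every $C\in\mathcal C$.*

*Proof.* Write $A+x$ for $A\cup\{x\}$. For each $T\in\mathcal I$ and $A\subseteq\Omega$, fix a largest set $Y_T(A)\subseteq A$ with $T\cup Y_T(A)\in\mathcal I$. Let $X=\Omega_{2\rho}$ and define
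$$g(T)=\mathbb E|Y_T(X)|,\qquad C(T)=\big\{x\in\Omega:\mathbb P\big(x\notin Y_T(X+x)\big)\le\delta\big\}.$$
Let $\mathcal C$ consist of the sets $C(T)$ with $T\in\mathcal I$ and $|T|\le4\rho N/\delta$. It has the required size.

(i) Choose $T\subseteq I$ to minimise $g(T)+\delta|T|/2$. Since $g\ge0$ and $g(\emptyset)\le2\rho N$, we have $|T|\le4\rho N/\delta$.

Fix $x\in I$ and let $Z=|Y_T(X)|-|Y_{T+x}(X)|$. Then $Z\ge0$, and $\mathbb EZ\le\delta/2$ by the choice of $T$. If $x\notin X$ and $x\notin Y_T(X+x)$, then $Z\ge1$, because
$$|Y_T(X)|\ge|Y_T(X+x)|\ge|Y_{T+x}(X)+x|=|Y_{T+x}(X)|+1.$$
In each inequality, the set on the right is a candidate in the definition of the set on the left.

The events $x\notin X$ and $x\notin Y_T(X+x)$ are independent, and the first has probability at least $1/2$. Hence the second has probability at most $2\,\mathbb EZ\le\delta$. Thus $I\subseteq C(T)$.

(ii) Let $C=C(T)$ and $D=(C\cap X)\setminus Y_T(X)$. Then
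$$\mathbb E|D|=\sum_{x\in C}2\rho\,\mathbb P\big(x\notin Y_T(X+x)\big)\le2\delta\rho N.$$
Generate $C_\rho$ by discarding each element of $C\cap X$ independently with probability $1/2$. If all of $D$ is discarded, then $C_\rho\subseteq Y_T(X)$, so $C_\rho\in\mathcal I$. By convexity, this happens with probability $\mathbb E\,2^{-|D|}\ge2^{-2\delta\rho N}$. ∎

### The union bound

*Proof of Proposition 3.* Since $\theta_s<\theta_t$, we may decrease $\varepsilon$ and $p$ so that
$$m^{v_t}p^{e_t}=m^{\theta_s+\varepsilon}\le m^{\theta_t}.$$
Let $\Omega=\binom{[m]}3$. By Ramsey's theorem, choose $r$ with $K_r^{(3)}\to(F_t,F_s)$, and put $\gamma=r^{-r}/2$. There are at least $2\gamma m^r$ sets of $r$ vertices, and each copy of $F_k$ lies in at most $m^{r-v_k}$ of them. So, for every $C\subseteq\Omega$,
$$C\text{ contains at least }\gamma m^{v_s}\text{ copies of }F_s,\quad\text{or}\quad\Omega\setminus C\text{ contains at least }\gamma m^{v_t}\text{ copies of }F_t.\tag{4}$$

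Take $c>0$ such that (3) holds for both $k=s$ and $k=t$. Apply Lemma 5 to the family of $F_s$-free subsets of $\Omega$, with $\rho=m^{\theta_s-3}$ and $\delta=c/2$. Since $\rho N\le m^{\theta_s}=m^{v_s}\rho^{e_s}$, every $C\in\mathcal C$ satisfies
$$\mathbb P(C_\rho\text{ is }F_s\text{-free})\ge2^{-cm^{\theta_s}}>\exp(-c\,m^{v_s}\rho^{e_s}).$$
By (3), the first alternative in (4) fails. So the second holds for every $C\in\mathcal C$.

Suppose $\Omega_p$ has a colouring with no red $F_t$ and no blue $F_s$. Its blue edges lie in some $C\in\mathcal C$. Then $\Omega_p\setminus C$ is entirely red, and hence $F_t$-free. By (3) applied to $G=\Omega\setminus C$, the probability that $\Omega_p\setminus C$ is $F_t$-free for some $C\in\mathcal C$ is at most
$$|\mathcal C|\exp(-cm^{\theta_s+\varepsilon})\le\exp\big(O(m^{\theta_s}\log m)-cm^{\theta_s+\varepsilon}\big)\le\exp(-m^{4/3}),$$
since $\theta_s\ge4/3$. ∎

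This completes the proof of Theorem 1, and so of Theorem A for all even $t\ge6$.

## 4. The case $t=4$

If $J\subseteq F_4$ has $j$ edges and $i$ branch vertices, then $2j\le3i$. Therefore
$$v(J)=i+j\ge\tfrac53e(J),\tag{5}$$
with equality for $J=F_4$. As $m_3(F_2)=1/3$, this gives $M=\max_J e(J)/v(J)=3/5$.

*Proof of Theorem 2(b).* The hypergraph $H_n$ is $F_4$-free, because two of any four vertices lie in the same class and so in no common edge. By Harris's inequality (decreasing events are positively correlated), $\mathbb H(n,p)$ is $F_4$-free with probability at least $(1-p^6)^{n^{10}}=e^{-C^6}-o(1)$. In that event, colour $H_n$ blue and all other edges red. ∎

For part (a) we find one fixed Ramsey hypergraph. Let $L=6000$. Take disjoint sets $V_1,V_2,V_3$, each split into $L$ *blocks* of ten vertices. Let $\Gamma$ consist of a copy of $F_4$ on every block, together with all *crossing* triples, meaning those that meet each $V_i$.

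**Lemma 6.** $\Gamma\to F_4$.

*Proof.* Suppose some colouring has no monochromatic $F_4$. Then every block contains edges of both colours. Call a pair *rich* in a colour if it lies in at least ten edges of that colour. The following configuration cannot occur:

> (∗) an edge $xx'x''$ and two further vertices $y,z$, such that $xy,\ xz,\ x'y,\ x'z,\ yz$ are all rich in the colour of that edge.

Indeed, we could greedily extend the five pairs by distinct new vertices to obtain a monochromatic $F_4$.

Call a crossing triple *bad* if one of its pairs is not rich in the colour of the triple. Each pair accounts for at most $18$ bad triples, so there are at most $18\cdot3(10L)^2<L^3$ of them. Hence there are blocks $B_i\subseteq V_i$ such that $B_1\times B_2\times B_3$ contains no bad triple.

Let $xx'x''$ be a red edge in $B_1$, and let $y\in B_2$ and $z\in B_3$. If $xyz$ and $x'yz$ were both red, we would have (∗). So one of them is blue, and $yz$ is rich in blue. By symmetry, every pair joining two of the three blocks is rich in blue. Now a blue edge in $B_1$, with any $y\in B_2$ and $z\in B_3$, gives (∗), a contradiction. ∎

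*Proof of Theorem 2(a).* We use the classical counting argument of Erdős [6]. If $E\subseteq[n]\times W$ has density $\alpha$, then by convexity the tuples $(x_1,\dots,x_b,w)$ with all $(x_i,w)\in E$ have density at least $\alpha^b$. Apply this with $b=10L$ to each of the three coordinates of the ordered edges of $H_n$ in turn. It follows that at least $d^{b^3}n^{3b}$ maps $V(\Gamma)\to[n]$ send every crossing triple to an edge of $H_n$. Only $O(n^{3b-1})$ of these maps are not injective.

Let $F$ be the union of the $3L$ disjoint copies of $F_4$ on the blocks, so that $v(F)=3b$. The injective maps give a family $\mathcal A$ of at least $\gamma n^{v(F)}$ copies $A$ of $F$, for a constant $\gamma>0$, such that each $H_n\cup A$ contains a copy of $\Gamma$.

Inequality (5) passes to disjoint unions, so every $J\subseteq F$ satisfies
$$n^{v(J)}p^{e(J)}\ge(n^{5/3}p)^{e(J)}\to\infty.$$
By (2), a.a.s. $\mathbb H(n,p)$ contains a member of $\mathcal A$. Lemma 6 finishes the proof. ∎
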